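\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\F{\mathcal{F}}
\newcommand\E{\mathcal{E}}
\newcommand\cK{\mathcal{K}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\bK{\mathbf{K}}
\newcommand\p{\partial}
\newcommand\op[1]{\operatorname{#1}}

\title[Integral invariants of bendings]{On integral invariants of bendings for surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The total mean curvature of a closed surface in Euclidean space is stationary under
infinitesimal bendings. We prove that, up to intrinsic integrals and null Lagrangians,
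its multiples are the only integrals with this property. The integrand may be any real-analytic function
of jets of any order, and no symmetry is assumed. The same holds in all spaces of constant
curvature, with a volume term added. This answers the infinitesimal form of a question of V.~Alexandrov.

We also prove a converse to the smooth Schl\"afli formula: a real-analytic Riemannian
3-manifold carries a non-intrinsic formula of this type only if it has constant curvature,
and then the formula is unique up to a factor and intrinsic terms.
\end{abstract}

\maketitle

\section{Introduction}

The theory of bendings studies deformations of a surface $\Sigma$ that preserve its induced
metric $g$. A smooth one-parameter family of this kind is a \emph{flex}, and a vector field $w$ along $\Sigma$
with $\delta_wg=0$ is an \emph{infinitesimal bending}; see \cite{Sab1} for a survey.
Any integral of an intrinsic invariant,
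\[
\int_\Sigma Q(K,\nabla K,\nabla^2K,\dots)\,dA,
\]
where $K$ is the Gauss curvature, is of course unaffected by such deformations.

One extrinsic integral shares this property. Let $\Sigma=\p\Omega$ be a closed
surface in a 3-manifold of constant curvature $\kappa$, with second fundamental form $h$ and mean curvature
$H=\op{tr}h$. The smooth Schl\"afli formula states that
\begin{equation}\label{Schl}
\delta\cS=\frac12\int_\Sigma(Hg-h)\cdot\delta g\;dA,\qquad\text{where}\quad
\cS=\int_\Sigma H\,dA+2\kappa\op{Vol}(\Omega).
\end{equation}
Hence $\cS$ is stationary under infinitesimal bendings. For $\kappa=0$ this fact is classical.
Almgren--Rivin \cite{AR} obtained the invariance of $\cS$ under flexes by polyhedral approximation,
and Rivin--Schlenker \cite{RS} proved \eqref{Schl} for hypersurfaces of Einstein manifolds.
Further extensions are in \cite{SS,So}.

For flexible polyhedra in $\R^3$ several extrinsic invariants are known: the total mean curvature \cite{Ale},
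the volume \cite{Sab2} and the Dehn invariant \cite{GI}. In the smooth case, Alexandrov \cite{Al}
wrote the variation of $\int H\,dA$ under an infinitesimal bending as a line integral over $\p\Sigma$.
He closed his paper by asking which other quantities are preserved by flexes, and he named integrals of symmetric functions
of the principal curvatures and the volume as candidates. The works cited above construct invariants. To our knowledge,
it has not been shown that a list of smooth invariants is complete.

We solve this problem for infinitesimal bendings, in the class of all functionals
\begin{equation}\label{funct}
\F=\int_\Sigma P\,dA+\int_\Omega\rho\,dV.
\end{equation}
Here $P$ is a real-analytic function of the jet of $\Sigma$ of some order, $\rho$ is a real-analytic function
on the ambient space, and neither has to be invariant under motions. Our main result, Theorem~\ref{main},
says that $\F$ is stationary under all infinitesimal bendings of smooth embedded spheres if and only if
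\begin{equation}\label{answer}
\F=c\,\cS+\int_\Sigma Q(K,\nabla K,\dots)\,dA+\F_0,
\end{equation}
where $c$ is a constant and the first variation of $\F_0$ vanishes on all closed surfaces.
The same list results if one asks that the variation of $\F$ along flexes of surfaces with boundary
reduce to a line integral. We make no claim about flexes of \emph{closed} surfaces,
whose very existence is the subject of the classical rigidity problem.

Along the way we prove a converse to the theorem of Rivin--Schlenker in dimension three (Theorem~\ref{conv}).
If the first variation of \eqref{funct} in a real-analytic 3-manifold equals $\frac12\int t\cdot\delta g\,dA$
for a locally determined tensor $t$, then either $\F$ is intrinsic up to a term $\F_0$, or the ambient curvature is
constant and $\F$ has the form \eqref{answer}.

The proof has a local and a global part. The variation of $t$ along infinitesimal bendings is a differential
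operator with values in self-stresses. Its leading coefficient is a relative differential invariant, and
it obeys a transport equation along asymptotic curves. This equation is solvable only if a certain
Lagrangian for space curves is null, which fixes the order of the operator and forces constant curvature.
The global part produces the tensor $t$. Here the difficulty is that only nonrigid closed
surfaces impose any condition on $\F$. We construct a nonrigid sphere with many nonrigid perturbations
and obtain $t$ as a Lagrange multiplier.

\subsection*{Structure of the Article}
Section \ref{S2} contains the local theory and ends with the converse to the Schl\"afli formula.
Section \ref{S3} treats closed surfaces and ends with the main theorem. In Section \ref{S4} we specialize
to functions of the principal curvatures and to integrals determined by the metric.
The last section discusses the limits of the method.

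\section{Bendings and Stresses}\label{S2}

\subsection{Jets of surfaces}
Let $M$ be a connected oriented real-analytic Riemannian 3-manifold with Levi-Civita connection $\bar\nabla$.
Surfaces $X:\Sigma\to M$ are oriented, $N$ is the unit normal (outward if $\Sigma=\p\Omega$), and
$h=\langle\bar\nabla N,dX\rangle$. A dot denotes the full contraction of tensors.

Let $J^l$ be the manifold of $l$-jets of unparametrized oriented surfaces. A function or tensor field
attached to surfaces is \emph{local on} an open set $U\subset J^l$ if its value at a point is a real-analytic function of the jet
at that point, defined for jets in $U$. If $U=J^l$ we just call it \emph{local}. Open sets are nonempty, and we freely replace
$U$ by its preimage in a jet space of higher order. Identities between local quantities can be tested on analytic germs, and
the germs of surfaces and bendings in this section are analytic. A jet is \emph{hyperbolic} if $\det h<0$.

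A positive orthonormal frame $e=(e_1,e_2,N)$ at a point of $\Sigma$ defines normal coordinates on $M$, in which
$\Sigma$ is a graph $z=z(x,y)$. Put $z_{(i,j)}=\p_x^i\p_y^jz(0)$. The frame and the numbers $z_{(i,j)}$, $2\le i+j\le l$,
parametrize a connected manifold $\hat J^l$, which is a circle bundle over $J^l$.

Let $\bK=(K_{(i,j)})_{i+j\le l-2}$ be the partial derivatives at the origin of the intrinsic curvature $K$,
taken in the geodesic normal coordinates of $\Sigma$ given by $e_1,e_2$. By the Jacobi equation, $\bK$ determines the
$l$-jet of $g$ in these coordinates. A function or tensor is \emph{intrinsic} if its components in the frame $e_1,e_2$ are
everywhere defined, real-analytic and $SO(2)$-equivariant functions of $\bK$.

\begin{lemma}\label{chart}
The frame $e$, the vector $\bK$ and the numbers $z_{(i,0)},z_{(i-1,1)}$, $2\le i\le l$, form global analytic coordinates
on $\{z_{(2,0)}>0\}\subset\hat J^l$, subject to no constraint other than $z_{(2,0)}>0$.
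\end{lemma}

\begin{proof}
The Gauss equation gives $K=z_{(2,0)}z_{(0,2)}-z_{(1,1)}^2+\bar K(e)$, where $\bar K(e)$ is the sectional curvature of $M$ on the
tangent plane. For $i+j\ge1$ it gives
\[
K_{(i,j)}=z_{(2,0)}z_{(i,j+2)}-2z_{(1,1)}z_{(i+1,j+1)}+z_{(0,2)}z_{(i+2,j)}+\dots,
\]
where the dots are polynomial in derivatives of order at most $i+j+1$ and analytic in $e$.
Solve for $z_{(i,j+2)}$ by induction on $i+j$ and then on $j$.
\end{proof}

For a vector field $w=w^\top+\phi N$ along $\Sigma$ we have
\begin{equation}\label{dg}
\tfrac12\delta_wg=\op{sym}\nabla w^\top+\phi\,h.
\end{equation}
From now on a \emph{bending} means an infinitesimal bending.

\begin{lemma}\label{CK}
Suppose $h_{11}\neq0$ at the origin of coordinates $x,y$ on $\Sigma$. For every analytic symmetric tensor $\sigma$
there is an analytic germ $w$ with $\delta_wg=\sigma$. If the $l$-jet of $\sigma$ vanishes at the origin, then $w$ can be chosen with
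vanishing $l$-jet.
\end{lemma}

\begin{proof}
The $(1,1)$-component of \eqref{dg} expresses $\phi$ through $\sigma_{11}$, $w^\top$ and $\p_xw^\top$. The other two components
then express $\p_yw^\top$ linearly through $\sigma$, $w^\top$ and $\p_xw^\top$. Apply the Cauchy--Kovalevskaya theorem with $w^\top=0$ on $y=0$.
If the $l$-jet of $\sigma$ vanishes, then so do the $(l+1)$-jet of $w^\top$ and the $l$-jet of $\phi$.
\end{proof}

\subsection{Functionals and their stresses}
The first variation of \eqref{funct} is
\[
\delta_w\F=\int_\Sigma E\,\phi\,dA+\int_{\p\Sigma}\omega_0,
\]
where $E$ is a local function and the one-form $\omega_0$ depends on finite jets of $X$ and $w$. For surfaces with boundary,
the variation of the volume term is understood as $\int\rho\,\phi\,dA$. We call $\F$ \emph{null} if $E=0$.

\begin{definition}
A \emph{stress} of $\F$ is a symmetric tensor $t$ with $\op{div}t=0$ and $t\cdot h=E$.
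A \emph{self-stress} is a symmetric tensor $t$ with $\op{div}t=0$ and $t\cdot h=0$.
\end{definition}

We use the same words for the contravariant tensor density $T=t\,dA$. By \eqref{dg}, $T$ is a stress exactly when
$\delta_w\F=\frac12\int T\cdot\delta_wg$ for all compactly supported $w$. It is a self-stress exactly when these integrals vanish.
Variations $\delta_wT$ are taken at fixed points of $\Sigma$.

\begin{lemma}\label{second}
Let $T$ be a stress of $\F$ that is local on $U$. On a surface with jets in $U$, for any $w$ and any $w'$ with small compact support,
\begin{equation}\label{symm}
\int\delta_wT\cdot\delta_{w'}g=\int\delta_{w'}T\cdot\delta_wg.
\end{equation}
In particular, if $w$ is a bending then $\delta_wT$ is a self-stress.
\end{lemma}

\begin{proof}
In a chart of $M$, write $\rho\,dV$ as the differential of a 2-form, so that $\F$ becomes a surface integral.
Restrict it to a disc containing the support of $w'$ in its interior, and evaluate it on $X+\varepsilon w+\varepsilon'w'$.
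Then $\p_{\varepsilon'}\F=\frac12\int T\cdot\p_{\varepsilon'}g$. Likewise
$\p_\varepsilon\F=\frac12\int T\cdot\p_\varepsilon g$, up to a boundary term that does not depend on $\varepsilon'$.
Equating the mixed derivatives gives \eqref{symm}.
\end{proof}

This is an instance of the standard way in which variational structures map symmetries to cosymmetries, cf.\ \cite{KV}.

\subsection{Spaces of constant curvature}\label{S23}
Let $M$ have constant curvature $\kappa$. For the functional $\cS$ one has $E=2\det h$, and $Hg-h$ is a local stress by the Codazzi equation.
This is formula \eqref{Schl}. By Lemma \ref{second},
\[
\cK w=\delta_w\bigl((Hg-h)\,dA\bigr)
\]
maps bendings to self-stresses. If $\cK w=0$ then $\delta_wh=0$, so $w$ is the restriction of a Killing field. A germ with $h\ne0$ has infinitely
many independent bendings, since the Cauchy data in the proof of Lemma \ref{CK} are arbitrary. Hence $\cK\neq0$ on every open set of jets.

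We will use the projective invariance of bendings, which goes back to Darboux, Sauer and Pogorelov; see \cite{Iz}.
In a Beltrami chart the Christoffel symbols of $M$ are
\[
\bar\Gamma^k_{ij}=\tfrac12\bigl(\delta^k_i\,\p_j\log\mu+\delta^k_j\,\p_i\log\mu\bigr),\qquad \mu=(1+\kappa|X|^2)^{-1}.
\]
Regard the covector $v=\mu^{-1}\langle w,\cdot\rangle$ as a Euclidean vector. Substitution gives
\begin{equation}\label{proj}
(\delta_wg)_{ij}=\mu\,(X_i\cdot v_j+X_j\cdot v_i),
\end{equation}
where the subscripts on the right are partial derivatives. So $w$ is a bending in $M$ if and only if $v$ is a Euclidean bending,
and $T$ is a self-stress in $M$ if and only if $\mu T$ is a Euclidean one. The two second fundamental forms are proportional.

\subsubsection{Graphs in the Euclidean space}\label{graphs}
For $X=(x,y,z(x,y))$ and $v=(u^1,u^2,\zeta)$ the bending equation is
\begin{equation}\label{Deq}
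\mathcal{D}(z,v)_{ij}:=\tfrac12\bigl(\p_iu^j+\p_ju^i+z_i\zeta_j+z_j\zeta_i\bigr)=0.
\end{equation}
By the Saint-Venant condition, on a simply connected domain it can be solved for $u$ if and only if
\begin{equation}\label{zeta}
z_{xx}\zeta_{yy}-2z_{xy}\zeta_{xy}+z_{yy}\zeta_{xx}=0,
\end{equation}
and $u$ is then unique up to a Killing field of the plane.

Let $\E^l$ be the set of $l$-jets of solutions $(z,v)$ with $z_{xx}\ne0$. It is an analytic vector bundle over
an open set of $l$-jets of $z$. Its fiber coordinates are $u^1$, $u^2$, $\p_xu^2-\p_yu^1$ and those derivatives $\p_x^i\zeta$, $\p_x^i\zeta_y$
that have order at most $l$. By the Cauchy--Kovalevskaya theorem, every point of $\E^l$ is the jet of an analytic solution.

In the coordinates $x,y$, a self-stress is a symmetric matrix $T$ with $\p_iT^{ij}=0$ and $T\cdot z''=0$, where $z''$ is the Hessian.

\begin{lemma}\label{noself}
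A Euclidean self-stress that is local on an open set of hyperbolic jets vanishes.
\end{lemma}

\begin{proof}
Suppose $T$ has order at most $l$, where $l\ge2$. For $\xi\in\R^2$, let $\sigma(\xi)$ be the derivative of $T$
when the $l$-th derivatives of $z$ move in the direction $\xi^{\otimes l}$. The terms of order $l+1$ in $\p_iT^{ij}=0$ give $\sigma(\xi)\xi=0$.
Hence $\sigma(\xi)=\varsigma(\xi)\,\xi^\perp\otimes\xi^\perp$ for a form $\varsigma$ of degree $l-2$.

Now differentiate $T\cdot z''=0$ in the same direction. If $l\ge3$ we get $\varsigma(\xi)\,z''(\xi^\perp,\xi^\perp)=0$, so $\varsigma=0$ and the order of $T$ drops.
If $l=2$ we get $T(\xi,\xi)=-\varsigma\,z''(\xi^\perp,\xi^\perp)$. Then $0=T\cdot z''=-2\varsigma\det z''$, so $T=0$.
\end{proof}

\subsection{Asymptotic coordinates}
Let $M$ again be arbitrary. On a hyperbolic germ choose positively oriented asymptotic coordinates $x,y$, so that
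\[
\bar\nabla_xX_x=\alpha X_x+\beta X_y,\qquad \bar\nabla_yX_y=\gamma X_x+\alpha'X_y.
\]
For $p=\langle w,X_x\rangle$ and $q=\langle w,X_y\rangle$, the diagonal components of $\delta_wg=0$ are
\begin{equation}\label{pq}
p_x=\alpha p+\beta q,\qquad q_y=\gamma p+\alpha'q.
\end{equation}
The mixed component only determines $\phi$, so bendings correspond to solutions of \eqref{pq}. In $\R^3$ this is, up to a rescaling, the Dirac system
of the theory of $W$-congruences \cite{Fe}. A self-stress has $T^{12}=0$, and its components $a=T^{11}$, $b=T^{22}$ satisfy
\begin{equation}\label{ab}
a_x+\alpha a+\gamma b=0,\qquad b_y+\beta a+\alpha'b=0.
\end{equation}

Put $p_j=\p_y^jp$ and $q_j=\p_x^jq$. From \eqref{pq} we get
\begin{equation}\label{tri}
\p_xp_j\in\alpha p_j+\op{span}(p_0,\dots,p_{j-1},q_0),\qquad
\p_yq_j\in\alpha'q_j+\op{span}(q_0,\dots,q_{j-1},p_0).
\end{equation}
So the numbers $p_j,q_j$ with $j\le l$ determine the $l$-jet of a solution. They take arbitrary values at a point,
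because Cauchy data on the line $x=y$ give a $2(l+1)$-dimensional space of $l$-jets.
Thus every linear differential operator on bendings is a unique combination of the $p_j$ and $q_j$.

\begin{lemma}\label{noint}
Let $M=\R^3$ and fix $l$. There is a dense open set of hyperbolic jets such that the following holds on every germ with a jet in this set.
If $c_j,d_j$ are functions on the germ and $\p_x\sum_{j\le l}(c_jp_j+d_jq_j)=0$ for all bendings, then $c_j=d_j=0$.
\end{lemma}

\begin{proof}
The coefficients of $q_{l+1},\dots,q_1$ show in turn that $d_l=\dots=d_0=0$. For the column $\mathsf p=(p_0,\dots,p_l)$,
write \eqref{tri} as $\p_x\mathsf p=\mathsf A\mathsf p+\mathsf b_0q$. Then the row $c=(c_0,\dots,c_l)$ satisfies $c_x+c\mathsf A=0$ and $c\,\mathsf b_0=0$.
Differentiation gives $c\,\mathsf b_i=0$ for all $i$, where $\mathsf b_{i+1}=\mathsf A\mathsf b_i-\p_x\mathsf b_i$.
So it suffices to have $W=\det(\mathsf b_0,\dots,\mathsf b_l)\ne0$ in some asymptotic coordinates.

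The coefficients of \eqref{pq} are affine invariants, so we may take the germ in the form $z=xy+O(3)$. Asymptotic coordinates are fixed by
parametrizations of the two asymptotic curves through the origin. Then $W$ is a rational function of finitely many Taylor coefficients of $z$ and of
these parametrizations. It remains to find one example with $W\neq0$. Take
\[
X=\bigl(e^{x+y},\ \op{Re}e^{\omega x+\omega^2y},\ \op{Im}e^{\omega x+\omega^2y}\bigr),\qquad\omega=e^{2\pi i/3}.
\]
Here $X_{xx}=X_y$ and $X_{yy}=X_x$, while $X_{xy}=X$ is transversal. Hence $\p_xp_0=q$ and $\p_xp_j=p_{j-1}$ for $j\ge1$, which gives $W=1$.
\end{proof}

\subsection{Operators from bendings to self-stresses}
An \emph{operator on $U$} will mean a linear differential operator $\cR$ from bendings to self-stresses
whose coefficients are local on an open set $U$ of hyperbolic jets. In $\R^3$ we will also need operators \emph{with a background}.
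Their coefficients may depend on the jet of an auxiliary bending $v$ as well, so that $U$ is an open subset of $\E^l$.

\begin{theorem}\label{oper}
Let $\cR$ be an operator on $U$. After shrinking $U$, the following holds.
\begin{enumerate}[label=(\roman*)]
\item If the curvature of $M$ is not constant, then $\cR=0$.
\item If the curvature of $M$ is constant, then $\cR=c\,\cK$ for a constant $c$.
\end{enumerate}
For $M=\R^3$, statement (ii) also holds for operators with a background.
\end{theorem}

\begin{proof}
\emph{Step 1: the leading coefficient.} Write the components $a,b$ of $\cR w$ through the $p_j$ and $q_j$.
Suppose that some $p_j$ occurs, and let $m$ be the largest such index. If $p_m$ occurred in $b$, then $p_{m+1}$ would occur in $b_y$ and nowhere else in the
second equation \eqref{ab}. So $p_m$ occurs only in $a$. Call its coefficient $A$, and shrink $U$ so that $A\ne0$. By \eqref{tri}, the coefficient of $p_m$ in the first equation \eqref{ab} is
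\begin{equation}\label{Ax}
A_x+2\alpha A=0.
\end{equation}

Let $e_1=X_x/|X_x|$, complete it to a positive frame $(e_1,e_2,N)$, and write $X_y=n_1e_1+ne_2$.
Under a change of coordinates $(x,y)\mapsto(f_1(x),f_2(y))$ with $f_1',f_2'>0$, the coefficient $A$ is multiplied by $(f_1')^2(f_2')^{m-1}$.
Thus $A$ is a relative invariant, and $I=A\,|X_x|^2n^{m-1}$ is a function on $U$.

Let $s$ be the arclength along the $x$-curves, $k$ their geodesic curvature, and $\tau=h(e_1,e_2)\neq0$. We have $h(e_1,e_1)=0$ and $h(e_2,e_2)=H$.
The condition $h(X_y,X_y)=0$ gives $n_1/n=-H/(2\tau)$. Expanding $\bar\nabla_xX_x$ in the basis $X_x,X_y$, we find
\[
\alpha=\p_x\log|X_x|+|X_x|\,\frac{kH}{2\tau}.
\]
Next, $\p_s\log n=\op{div}e_1$, and therefore
\[
(\nabla_{e_2}h)(e_1,e_1)=-2\tau\,\p_s\log n,\qquad (\nabla_{e_1}h)(e_1,e_2)=\tau_s-kH.
\]
The Codazzi equation $\op{div}h-dH=\op{Ric}(N,\cdot)$, evaluated on $e_2$, now reads
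\[
2\tau\,\p_s\log n=kH-\tau_s+\op{Ric}(N,e_2).
\]
Substituting these formulas into \eqref{Ax}, we obtain for $\Phi=\log\bigl(I^2|\tau|^{m-1}\bigr)$ the transport equation
\begin{equation}\label{transp}
\frac{d\Phi}{ds}=\frac{(m-3)\,kH+(m-1)\op{Ric}(N,e_2)}{\tau}.
\end{equation}

\emph{Step 2: removing the background.} Suppose that $\Phi$ depends on an auxiliary bending $v$. The right-hand side of \eqref{transp} does not.
Replace $v$ by $v+\varepsilon w$ and differentiate at $\varepsilon=0$. The result is a linear differential expression in $w$, of bounded order,
that is constant along the $x$-curves for every bending $w$. By Lemma \ref{noint} it vanishes on a dense set of jets, and hence on $U$.
So, after shrinking $U$, the function $\Phi$ depends only on the jet of the surface.

\emph{Step 3: a null Lagrangian for curves.} Along an $x$-curve $X(s)$ the frame satisfies
\[
X_s=e_1,\qquad\bar\nabla_se_1=ke_2,\qquad\bar\nabla_se_2=-ke_1-\tau N,\qquad\bar\nabla_sN=\tau e_2.
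\]
Near this curve the surface can be parametrized as
\[
(s,r)\mapsto\exp_{X(s)}\Bigl(r\,e_2+\sum_{j\ge2}\phi_j(s)\,r^jN\Bigr),\qquad H=-2\phi_2.
\]
Conversely, any initial frame, any functions $k(s)$ and $\tau(s)\ne0$, and any finite set of functions $\phi_j(s)$ define in this way a hyperbolic germ
on which $r=0$ is an asymptotic curve. Hence $\Phi$ is a function of the frame $e$ and of finitely many $s$-derivatives of $k,\tau,\phi_j$.
These variables are independent, and \eqref{transp} is an identity on an open set of their values.

The right-hand side of \eqref{transp} contains no derivatives of $k,\tau,\phi_j$. If $\Phi$ depended on the $i$-th derivative of one of these functions, with $i\ge0$ maximal,
then $d\Phi/ds$ would depend on the next derivative. So $\Phi=\Phi(e)$, and
\[
\tau\,(V_0\Phi+k\,V_1\Phi+\tau\,V_2\Phi)=(m-3)\,kH+(m-1)\op{Ric}(N,e_2).
\]
Here $V_0$ is the vector field on the frame bundle given by parallel transport along $e_1$, and $V_1,V_2$ generate rotations about $N$ and $e_1$.
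This is a polynomial identity in $k,\tau,H$. Comparing coefficients, we get
\[
m=3,\qquad \op{Ric}(N,e_2)=0,\qquad V_0\Phi=V_1\Phi=V_2\Phi=0.
\]
The second equation holds on an open set of frames, and so on all frames by analyticity. Thus $M$ is Einstein, which in dimension three means constant curvature.
The same argument applies when some $q_j$ occurs in $\cR$. This proves (i).

The fields $V_0,V_1,V_2$ and their brackets span the tangent spaces of the frame bundle, so $\Phi$ is constant.
Since $m=3$, this means that $A=c_1/(\tau|X_x|^2n^2)$ for a constant $c_1$.

\emph{Step 4: uniqueness.} By \eqref{proj}, it is enough to prove (ii) in $\R^3$. To each operator we have attached the constant $c_1$,
which we set to zero if no $p_j$ occurs. In the same way the $q_j$ give a constant $c_2$.
These constants depend linearly on the operator. Since $m=3$ is the only possibility, an operator with $c_1=0$ contains no $p_j$, and one with $c_2=0$ contains no $q_j$.

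Let $(k_1,k_2)\ne0$ be the constants of $\cK$; by symmetry we may assume $k_1\neq0$. If the constants of $\cR$ are $c\,(k_1,k_2)$, then $\cR=c\,\cK$.
Otherwise some linear combination $\cR_1$ of $\cR$ and $\cK$ has constants $(k_1,0)$. Then $\cR_1$ contains no $q_j$, and $\cK-\cR_1$ contains no $p_j$.
So $\cR_1$ is the $p$-part of $\cK$, and in particular it does not depend on the background. Its component $a$ is a nonzero multiple of $\Lambda p$, where
$\Lambda=\p_y^3+\lambda_2\p_y^2+\lambda_1\p_y+\lambda_0$.

For a fixed Killing field $w$, the self-stress $\cR_1w$ is local, so it vanishes by Lemma \ref{noself}.
Translations and rotations thus give $\Lambda X_x=0$ and $\Lambda(X\times X_x)=0$. On the other hand, denote triple products by square brackets.
Modulo tangent vectors $X_{yyy}\equiv\gamma X_{xy}$, so the Leibniz rule gives
\[
X_y\cdot\bigl(\Lambda(X\times X_x)-X\times\Lambda X_x\bigr)=[X_{yyy},X_x,X_y]+3[X_{yy},X_{xy},X_y]=-2\gamma\,[X_x,X_y,X_{xy}].
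\]
Hence $\gamma=0$, so every surface with jets in a certain open set is ruled. This contradiction proves (ii).
\end{proof}

\begin{remark}
The one-form $kH\tau^{-1}ds$ in \eqref{transp} is familiar from the study of closed asymptotic curves, where its period measures their holonomy, cf.\ \cite{Ni}.
\end{remark}

\subsection{Intrinsic stresses}
It remains to understand the stresses that bendings do not change.

\begin{lemma}\label{intr}
Let $T=t\,dA$ be a stress of $\F$ that is local on an open set of hyperbolic jets, and suppose $\delta_wT=0$ for all bendings $w$.
Then $\F$ has an intrinsic stress, and $\F-\int Q\,dA$ is null for some intrinsic function $Q$.
\end{lemma}

\begin{proof}
\emph{Step 1: $t$ is a function of $\bK$.} Regard $E$ and the frame components of $t$ as functions on an open subset of $\hat J^l$.
After rotating the frame we may assume that $z_{(2,0)}>0$ there. Take an analytic family of germs with constant $\bK$, each parametrized by its geodesic
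normal coordinates, and let $w$ be its velocity. Then $\delta_wg$ has zero $l$-jet at the origin. By Lemma \ref{CK}, some bending has the same $l$-jet as $w$.
Hence the components of $t$ are stationary along the family. By Lemma \ref{chart}, on a smaller open set we have $t=t(\bK)$ and
\begin{equation}\label{Eth}
E=t(\bK)\cdot h.
\end{equation}

\emph{Step 2: continuation.} The fibers of $\bK$ in $\{z_{(2,0)}>0\}$ are connected, and $E$ is analytic. So \eqref{Eth} holds on entire fibers over an open set of values of $\bK$.
Fix a frame, put $z_{(2,0)}=1$ and $z_{(1,1)}\in\{0,1,-1\}$, and set the remaining fiber coordinates to zero. With $K'=K-\bar K(e)$, the matrix $-h$ takes the three values
\begin{equation}\label{three}
\begin{pmatrix}1&0\\0&K'\end{pmatrix},\qquad\begin{pmatrix}1&\pm1\\\pm1&K'+1\end{pmatrix}.
\end{equation}
For every $K'$ they form a basis of the symmetric matrices. Solving \eqref{Eth} at these three points extends $t$ analytically to all $\bK$.
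Then \eqref{Eth} holds on all of the connected manifold $\hat J^l$. It determines $t$ uniquely, so $t$ is $SO(2)$-equivariant.
The identity $\op{div}t=0$ also extends by analyticity. Thus $t$ is an intrinsic stress.

\emph{Step 3: the Helmholtz condition.} Now $T=T(g)$ is a differential operator on metrics. Let $T'$ be its linearization, and put $\Theta=T'-(T')^*$.
Formula \eqref{symm} with $w'$ normal gives $\Theta(\sigma)\cdot h=0$ for $\sigma=\delta_wg$. By Lemma \ref{CK}, the jet of $\sigma$ at the origin is arbitrary.
In geodesic normal coordinates, the coefficients of $\Theta$ at the origin depend only on $\bK$ (with $l$ increased). For fixed $\bK$, the form $-h$ takes all the values \eqref{three}. Hence $\Theta=0$.

\emph{Step 4: the Lagrangian.} We use the scaling homotopy, as in Anderson's treatment of natural tensors \cite{An}.
Passing to $g_\lambda=\lambda^{-2}g$ replaces $\bK$ by $\bK_\lambda=(\lambda^{i+j+2}K_{(i,j)})$. By equivariance,
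$t(\bK_\lambda)=(t_0+t_2\lambda^2K)\op{Id}+O(\lambda^3)$ with constants $t_0,t_2$. The lowest order term of $\op{div}t=0$ gives $t_2=0$.
After subtracting $t_0\op{Area}$ from $\F$ we may assume $t_0=0$. Then
\[
Q\,dA=\frac12\int_0^1T(g_\lambda)\cdot\p_\lambda g_\lambda\,d\lambda=-\Bigl(\int_0^1\lambda^{-3}\op{tr}t(\bK_\lambda)\,d\lambda\Bigr)dA
\]
defines an intrinsic function $Q$. Since $\Theta=0$, for compactly supported $\delta g$ we have
\[
\delta\int Q\,dA=\frac12\int_0^1\frac{d}{d\lambda}\Bigl(\int T(g_\lambda)\cdot\delta g_\lambda\Bigr)d\lambda=\frac12\int T(g)\cdot\delta g,
\]
because the inner integral is $O(\lambda)$. So $\int Q\,dA$ and $\F$ have the same stress, and their difference is null.
\end{proof}

We arrive at the converse to the Schl\"afli formula.

\begin{theorem}[\textbf{Uniqueness of the Schl\"afli formula}]\label{conv}
Let $M$ be a connected oriented real-analytic Riemannian 3-manifold. Suppose that the functional \eqref{funct} has a stress
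that is local on some open set of hyperbolic jets. If the curvature of $M$ is not constant, then $\F-\int Q\,dA$ is null for some intrinsic function $Q$.
If the curvature is constant, then $\F-c\,\cS-\int Q\,dA$ is null for some constant $c$ and some intrinsic function $Q$.
\end{theorem}

\begin{proof}
By Lemma \ref{second}, Theorem \ref{oper} applies to $\cR w=\delta_wT$. In the first case $\cR=0$, and we apply Lemma \ref{intr} to $\F$.
In the second case $\cR=c\,\cK$, and we apply it to $\F-c\,\cS$.
\end{proof}

\section{Closed Nonrigid Surfaces}\label{S3}

We now construct a local stress from global information. To do so, we treat \eqref{Deq} as an underdetermined system of three equations
on the four functions $Z=(z,u^1,u^2,\zeta)$.

\subsection{Regular bendings}
Let $L_Z$ be the linearization of $\mathcal D$ at $Z$. We invert it by Gromov's method \cite[\S2.3.8]{Gr}, which is to find a left inverse of the formal adjoint
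\begin{equation}\label{adj}
L_Z^*T=-\bigl(\p_i(T^{ij}\zeta_j),\ \p_iT^{i1},\ \p_iT^{i2},\ \p_i(T^{ij}z_j)\bigr).
\end{equation}
Suppose that the Hessians $z'',\zeta''$ are linearly independent, and let $B$ be their vector product in the three-dimensional space of symmetric matrices.
If $\det B\ne0$, define a one-form $\eta$ by $B^{ij}\eta_i=\p_iB^{ij}$. Multiplying $B$ by a nonvanishing function does not change $d\eta$.

\begin{definition}
We call $Z$ \emph{regular} at a point if $\det z''<0$, $z_{xx}\neq0$, $\det B\neq0$ and $d\eta\ne0$ there.
\end{definition}

This is an open condition on the 4-jet, and $Z$ need not be a solution of \eqref{Deq}.

\begin{lemma}\label{inv}
For regular $Z$ there is a linear differential operator $R_Z$ with $L_ZR_Z=\op{Id}$. Its coefficients are analytic functions of a finite jet of $Z$.
\end{lemma}

\begin{proof}
We recover $T$ from $L_Z^*T$. Formula \eqref{adj} gives $\p_iT^{ij}$, $T\cdot z''$ and $T\cdot\zeta''$ algebraically. So $T=\lambda B+\tilde T$,
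where $\tilde T\in\op{span}(z'',\zeta'')$ is known. The value of $\p_iT^{ij}$ then gives the one-form $\vartheta=d\lambda+\lambda\eta$.
Finally $d\vartheta-\vartheta\wedge\eta=\lambda\,d\eta$ gives $\lambda$. This is a differential left inverse of $L_Z^*$, and $R_Z$ is its adjoint.
\end{proof}

Let $Z_0$ be a smooth solution of \eqref{Deq} that is regular on a closed disc $\Delta$. Denote by $C^\infty_\Delta$ the space of smooth vector-valued functions
supported in $\Delta$. Let $\mathcal U$ be a neighborhood of $Z_0$ in $Z_0+C^\infty_\Delta$ all of whose elements are regular on $\Delta$.

We need the following form of the Nash--Moser theorem \cite[Theorem III.1.1.3]{Ha}: a smooth tame map between tame Fr\'echet spaces,
whose derivative has a smooth tame family of right inverses, is locally surjective. The space $C_\Delta^\infty$ is tame, and
nonlinear differential operators are smooth tame maps \cite[\S\S II.1.3, II.2.2]{Ha}.

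\begin{lemma}\label{NM}
Let $Z\in\mathcal U$ be a solution of \eqref{Deq}, and let $\Psi:\mathcal U\to\R^n$ be a smooth tame map such that $d\Psi_Z$ maps $C^\infty_\Delta\cap\ker L_Z$ onto $\R^n$.
Then the values of $\Psi$ on the solutions in $\mathcal U$ cover a neighborhood of $\Psi(Z)$.
\end{lemma}

\begin{proof}
Choose $Y_1,\dots,Y_n\in C^\infty_\Delta\cap\ker L_Z$ that $d\Psi_Z$ maps to a basis. For $Z'$ near $Z$, the vectors $Y_i'=Y_i-R_{Z'}L_{Z'}Y_i$
lie in $C^\infty_\Delta\cap\ker L_{Z'}$, and $d\Psi_{Z'}$ maps them to a basis. The map $(\mathcal D,\Psi):\mathcal U\to C^\infty_\Delta\times\R^n$ therefore has the
smooth tame family of right inverses $(\sigma,c)\mapsto R_{Z'}\sigma+\sum\lambda_iY'_i$ to its derivative, where the $\lambda_i$ solve
$\sum\lambda_i\,d\Psi_{Z'}Y_i'=c-d\Psi_{Z'}R_{Z'}\sigma$. By the Nash--Moser theorem, its image contains a neighborhood of $(0,\Psi(Z))$.
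\end{proof}

\subsection{The stress as a Lagrange multiplier}

\begin{lemma}\label{mult}
Let $\mathbf f$ be an $\R^3$-valued analytic function of the jet of the graph of $z$. Suppose that
$\mathcal B(Z)=\int_\Delta\mathbf f\cdot v\,dx\,dy$ is constant on the solutions $Z=(z,v)$ in $\mathcal U$.
Then there is a symmetric matrix $T_0$, local on an open set of hyperbolic jets of the graph, such that $\mathbf f=-\p_i(T_0^{ij}X_j)$.
\end{lemma}

\begin{proof}
Write $d\mathcal B_ZY=\int G\cdot Y\,dx\,dy$ for $Y\in C^\infty_\Delta$. Here $G$ is an analytic function of the jet of $Z$, and its last three components are $\mathbf f$.
Let $Z\in\mathcal U$ be a solution. By Lemma \ref{NM}, $d\mathcal B_Z$ vanishes on $C^\infty_\Delta\cap\ker L_Z$, and so on $Y-R_ZL_ZY$ for every $Y\in C^\infty_\Delta$.
This means that $G=L_Z^*T$ on $\Delta$, where $T=R_Z^*G$ is an analytic function of the jet of $Z$. By \eqref{adj},
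\begin{equation}\label{fT}
\mathbf f=-\p_i(T^{ij}X_j).
\end{equation}

We claim that \eqref{fT} holds on an open subset of $\E^l$, for large $l$. Fix an interior point $o$ of $\Delta$.
Let $\Psi(Z)$ consist of those derivatives of $Z$ at $o$ that serve as coordinates on the fiber $\E^l_o$, see \S\ref{graphs}.
Lift a tangent vector of $\E^l_o$ at the jet of $Z_0$ to $\E_o^{l'}$ with $l'\gg l$, and represent it by some $Y\in C_\Delta^\infty$.
Then $L_{Z_0}Y$ has zero $(l'-1)$-jet at $o$. So $Y-R_{Z_0}L_{Z_0}Y$ is an element of $\ker L_{Z_0}$ with the same $l$-jet as $Y$.
By Lemma \ref{NM}, the jets of solutions in $\mathcal U$ fill a neighborhood of the jet of $Z_0$ in $\E_o^l$.
This is true for every $o$, and both sides of \eqref{fT} are analytic. The claim follows.

So far $T$ depends on the bending $v$. Replace $v$ by $v+\varepsilon w$ in \eqref{fT}, where $w$ is another bending of the same graph, and differentiate at $\varepsilon=0$.
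Since $\mathbf f$ does not depend on $v$, the derivative of $T$ is a self-stress. Thus the linearization of $T$ in $v$ is an operator with a background.
By Theorem \ref{oper}, it equals $c\,\cK$ on a smaller open set. Shrinking once more, we see that $T_0=T-c\,\cK v$ does not depend on $v$. It still satisfies \eqref{fT}, because $\cK v$ is a self-stress.
\end{proof}

\subsection{A nonrigid sphere}
Nonrigid closed surfaces of revolution were found by Cohn-Vossen \cite{CV}. We need one with a regular point.

\begin{lemma}\label{sphere}
Equation \eqref{Deq} has a smooth compactly supported solution $Z_0$ on $\R^2$ that is regular at some point.
\end{lemma}

\begin{proof}
In polar coordinates put $z=z(r)$, $\psi=dz/dr$ and $\zeta=\chi(r)\cos2\theta$, where $\chi=r^4\nu(r)$. Then \eqref{zeta} becomes
\begin{equation}\label{ode}
r^4\nu'\psi'+\chi''\psi=0.
\end{equation}
Choose $\nu\in C_c^\infty(0,\infty)$ with $\nu'<0$ on $(1,2)$ and $\nu(1)>0>\nu(2)$, such that
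\[
\nu'=-(r-1)^2\ \text{ near }r=1,\qquad \nu=r^{-7/2}\ \text{ near }r=\tfrac32,\qquad \nu'=-(r-2)^2\ \text{ near }r=2.
\]
Let $\psi$ be a negative solution of \eqref{ode} on $(1,2)$. At both ends $\chi''=12r^2\nu$. So $\psi'/\psi$ has a double pole with positive leading coefficient at $r=1$,
and one with negative leading coefficient at $r=2$. Hence $\psi$ vanishes to infinite order at both ends, and its extension by zero is a smooth solution of \eqref{ode}.

Put $z=-\int_r^\infty\psi\,dr\ge0$, and solve \eqref{Deq} for $u$ on $\R^2$. On the connected set $r>2$ the field $u$ is Killing. After subtracting this Killing field, we get a compactly supported solution.

Near $r=\frac32$ we have $\chi=r^{1/2}$ and $r\psi'/\psi=-\frac1{14}$. Write $C=\cos2\theta$ and $S=\sin2\theta$. In the orthonormal polar frame, up to nonzero factors,
\[
z''=\begin{pmatrix}-1&0\\0&14\end{pmatrix},\qquad
\zeta''=\begin{pmatrix}-C&4S\\4S&-14C\end{pmatrix},\qquad
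B=\begin{pmatrix}28S&7C\\7C&2S\end{pmatrix}.
\]
For this $B$ the divergence has the components
\[
\frac{\p_\theta B_{r\theta}+B_{rr}-B_{\theta\theta}}r=\frac{12S}r,\qquad\frac{\p_\theta B_{\theta\theta}+2B_{r\theta}}r=\frac{18C}r.
\]
Therefore
\[
\eta=\frac{24S^2-126C^2}{56S^2-49C^2}\,\frac{dr}r+\eta_2(\theta)\,d\theta
\]
for some function $\eta_2$. The coefficient of $dr/r$ is not constant. So $Z_0$ is regular at all but finitely many points of the circle $r=\frac32$.
\end{proof}

We can now prove the main result.

\begin{theorem}[\textbf{Integral invariants of bendings}]\label{main}
Let $M$ be a connected oriented 3-manifold of constant curvature $\kappa$, and let $\F$ be a functional \eqref{funct} with real-analytic $P$ and $\rho$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\F$ is stationary under every infinitesimal bending of every smooth embedded sphere that bounds a ball.
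\item There is a one-form $\omega$, depending smoothly on finite jets of a surface and of a vector field $w$ along it, such that
$\delta_w\F=\int_{\p\Sigma}\omega$ whenever $w$ is the velocity of a flex of a compact surface $\Sigma$ with boundary.
\item $\F$ has a local stress.
\item $\F-c\,\cS-\int Q\,dA$ is null for some constant $c$ and some intrinsic function $Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
The variational derivative of $\int Q\,dA$ with respect to $g$ gives a local stress, and $\cS$ has one by \S\ref{S23}. So (d) implies (c).
If $t$ is a local stress and $w$ is a bending, then $E\phi=-\op{div}(t\,w^\top)$ by \eqref{dg}. So (c) implies (a) and (b).

For the converse, take a smooth convex body with a large flat top face. Replace a part of this face by the graph from Lemma \ref{sphere}, and extend $v$ by zero.
After a homothety, the resulting embedded sphere lies in a Beltrami chart of $M$. Choose $\Delta$ and $\mathcal U$ as above, with $\mathcal U$ so small that the perturbed
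spheres remain embedded in the chart. By \eqref{proj}, each solution $(z,v)\in\mathcal U$ gives a sphere in $M$ together with a bending $w$. Define $\mathbf f$ by requiring
$E\phi\,dA=\mathbf f\cdot v\,dx\,dy$ for all vector fields $w$. We show that either (a) or (b) makes $\mathcal B$ constant on the solutions in $\mathcal U$.

Under (a), the integral of $E\phi\,dA$ over the whole sphere is zero. The part of it outside $\Delta$ is the same for all elements of $\mathcal U$. So $\mathcal B$ is constant.

Under (b), restriction to small discs gives $E\phi\,dA=d(\omega-\omega_0)$ for velocities of flexes. This identity involves only finite jets.
Over $\Delta$, every finite jet of a bending is the jet of such a velocity. Indeed, represent it by an analytic pair $(X,w)$. Since $h_{11}\ne0$, the Gauss equation eliminates $h_{22}$,
and for the fixed metric $g$ the Codazzi equations become a Cauchy--Kovalevskaya system for $h_{11},h_{12}$. Solve it with the initial values of $h+\varepsilon\,\delta_wh$ on a line $y=\op{const}$.
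The $\varepsilon$-derivative of the solution at $\varepsilon=0$ is $\delta_wh$, by uniqueness for the linearized system. Bonnet's theorem then gives a flex whose velocity differs from $w$ by a Killing field,
and composition with isometries removes the difference. Hence the identity holds on $\Delta$ for all solutions in $\mathcal U$. They all have the same jets along $\p\Delta$, so $\mathcal B$ is constant by Stokes' theorem.

Now Lemma \ref{mult} gives $T_0$. By \eqref{proj}, $\mu^{-1}T_0$ is a stress of $\F$ that is local on an open set of hyperbolic jets. Theorem \ref{conv} gives (d).
\end{proof}

\begin{remark}
If $P$ is a polynomial in $h$ and its covariant derivatives and $\rho$ is constant, then $Q$ can be taken to be a polynomial in $K$ and its covariant derivatives.
Indeed, for $z_{(2,0)}=1$ the change of coordinates in Lemma \ref{chart} is polynomial, and so are the formulas for $t$ and $Q$ in the proof of Lemma \ref{intr}.
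\end{remark}

\section{Applications to classical functionals}\label{S4}

\subsection{Functions of the principal curvatures}
For the candidates named in \cite{Al}, the answer can be stated for the integrand itself.

\begin{corollary}
Let $M$ have constant curvature $\kappa$, let $F$ be a real-analytic function on $\R^2$, and let $\rho\in\R$. The functional $\int F(H,K)\,dA+\rho\op{Vol}(\Omega)$ is stationary
under all infinitesimal bendings of closed surfaces $\Sigma=\p\Omega$ if and only if $F=cH+Q(K)$ and $\rho=2\kappa c$ for a constant $c$.
\end{corollary}

\begin{proof}
Sufficiency follows from \eqref{Schl}. Conversely, Theorem \ref{main} gives $E-2c\det h=t\cdot h$ with $t$ intrinsic and divergence-free.
Since $E$ has order at most four, evaluation at the points \eqref{three} shows that $t$ involves at most two derivatives of $K$.
Put $h^*=h(\xi^\perp,\xi^\perp)$. The fourth-order symbol of $E$ is
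\[
F_{HH}\,|\xi|^4+2F_{HK}\,|\xi|^2h^*+F_{KK}\,(h^*)^2.
\]
As in Lemma \ref{noself}, the equation $\op{div}t=0$ makes the second-order symbol of $t$ with respect to $K$ a multiple of $\xi^\perp\otimes\xi^\perp$.
So the fourth-order symbol of $t\cdot h$ is a multiple of $(h^*)^2$. Away from umbilics, the quartics $|\xi|^4$, $|\xi|^2h^*$, $(h^*)^2$ are linearly independent.
Hence $F_H$ is a constant, which we again call $c$.

It follows that $(\rho-2\kappa c)\op{Vol}(\Omega)$ satisfies (a), and so it has a local stress $t$. The equation $t\cdot h=\rho-2\kappa c$, taken at a point where $h=0$, gives $\rho=2\kappa c$.
\end{proof}

\subsection{Integrals determined by the metric}
Next we obtain a converse to the Theorema Egregium on the level of integrals.

\begin{corollary}
Suppose that a functional \eqref{funct} in $\R^3$ takes equal values on any two embedded spheres related by an orientation-preserving isometry of the induced metrics.
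Then $\F-\int Q\,dA$ is null for some intrinsic function $Q$.
\end{corollary}

\begin{proof}
If $v$ is a bending, then $X+\varepsilon v$ and $X-\varepsilon v$ induce the same metric. So (a) holds, and $\F$ has the form \eqref{answer}.
To see that $c=0$ we use the classical reflection of a cap, cf.\ \cite{RS}. Take the sphere from the proof of Theorem \ref{main}, built on a sufficiently thick body, and replace $z$ by $-z$.
The new sphere is embedded, and it is isometric and isotopic to the old one. The contribution of the graph to $\int H\,dA$ is
\[
2\pi\int\frac{r\psi^2\psi'}{1+\psi^2}\,dr=-2\pi\int(\psi-\arctan\psi)\,dr\ne0,
\]
and it changes sign under the reflection. Hence $c=0$.
\end{proof}

\section{Outlook: infinitesimal vs finite bendings}

Among local integrals, the total mean curvature is thus the only extrinsic invariant of infinitesimal bendings, and
it is the only one that a reduction to a line integral can detect. Theorem \ref{main} does not exclude further quantities that are constant along flexes of closed surfaces.
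It shows that, within the class \eqref{funct}, their invariance could not be derived from the linearized equations alone.

The analyticity of the integrand is essential to our proof. We obtain the stress near a single hyperbolic jet and then continue it.
For merely smooth integrands one would need closed nonrigid surfaces through a dense set of jets, together with an elliptic version of Theorem \ref{oper}.

Finally, in ambient manifolds of nonconstant curvature we have classified only the functionals with a local stress. To classify all functionals that are stationary under bendings there, one would need a supply of closed nonrigid surfaces.
In constant curvature we obtained it from projective invariance, which is no longer available.

\end{document}
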